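\documentclass[11pt,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\textsf{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{What remains of the Schalkwijk-Kailath gain when amplitudes are bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a Gaussian channel with ideal feedback and expected power $S$, the error probability of block codes can decay faster than any exponential, but only by using unbounded amplitudes. We study the reliability function when the inputs are also confined to $[-A,A]$. Under the amplitude limit alone it is determined here at every rate and for every $A$: it is Gallager's expression $\max_\rho[E_0(\rho)-\rho R]$, with $\rho$ allowed to grow until $E_0(\rho)=4A^2/9$. Under both constraints we derive upper and lower bounds that differ only in the order of a maximum and a minimum, and that coincide in two ranges. From rate $\ln 3$ to half a nat below capacity, the power constraint costs nothing. At low power and high rate, the reliability function is given by a two-phase formula. For large $A$ this is asymptotic to $3A^2/8$ times the coefficient that Gallager and Nakibo\u{g}lu found for the exponential order. Finally, an example shows that the sphere packing and straight line bounds are not tight for general memoryless channels with feedback.
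\end{abstract}

\section{Introduction}
This paper concerns fixed-length block codes for the discrete-time Gaussian channel with ideal feedback. Schalkwijk and Kailath \cite{SK}, \cite{S} found that, when only the expected power is constrained, the error probability can decay as a second order exponential in the block length $n$. Zigangirov \cite{Zig} obtained every fixed order. Gallager and Nakibo\u{g}lu \cite{GN} then showed that the best order grows as $n[1-\phi^{-1}(R)]$, where $\phi(\nu)=\frac\nu2\ln(1+S/\nu)$. These gains come from rare signals of enormous amplitude. Under an amplitude limit the decay is only exponential \cite{Burn1}, \cite{NG}, as it is under an almost sure limit on energy \cite{Pin}. The question is then the value of the exponent.

For variable-length codes the answer is known. Burnashev \cite{Burn} found the exponent for discrete memoryless channels, and \cite{NG} extended it to cost constraints. The fixed-length problem is much less well understood; see \cite{NZ} for a review. On discrete channels the sphere packing bound holds with feedback, by an argument that Augustin sketched and Nakibo\u{g}lu \cite{Nak} completed. It meets the random coding bound \cite{Gal} above the critical rate. Berlekamp \cite{Ber} found the zero-rate exponent of the binary symmetric channel, and the straight line bound \cite{SGB} joins a zero-rate exponent to the sphere packing curve. The schemes of \cite{Zig}, \cite{Dya}, and \cite{NZ2} improve on random coding at lower rates for binary-input and symmetric channels. We know of no earlier determination of the exponent of the amplitude-limited Gaussian channel at all rates, nor of its value at positive rates when an expected power constraint is also active.

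We have three aims. The first is to find the reliability function under an amplitude limit alone, which is done at all rates and all amplitudes. The second is to restore the expected power constraint of \cite{GN}. Here we obtain bounds for all parameters and the exact exponent in two ranges. Outside these ranges the bounds can differ, and the exact exponent remains open. The third is to show that the first result depends on the channel: its natural analogue fails for some discrete memoryless channels, by a factor approaching $3/2$.

As in \cite{GN}, the feedback is ideal and no attention is paid to complexity. We first state the results and prove the property of Gaussian noise on which they rest. We then construct a code for an arbitrary prior and use it as the fallback in a two-phase strategy. Lower bounds to error probability follow, first for three messages and then for arbitrary rates.

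\section{The amplitude-limited channel and the main result}\label{secmodel}
The outputs are $Y_i=X_i+Z_i$, $1\le i\le n$, where the $Z_i$ are independent $\mathcal N(0,1)$ variables. Each $X_i$ is a function of the message and of $Y_1^{i-1}$. The messages are equiprobable, and the constraints are
\begin{equation}\label{constr}
|X_i|\le A,\qquad\qquad \frac1n\sum_{i=1}^n\E[X_i^2]\le S .
\end{equation}
The second is vacuous if $S\ge A^2$. Let $P_e(n,R)$ be the infimum of the error probability over such codes with at least $e^{nR}$ messages. Let $\underline E(R)$ and $\overline E(R)$ be the lower and upper limits of $-\frac1n\ln P_e(n,R)$. When they agree we write $E(R)$.

Let $C(P)$ be the capacity with amplitude $A$ and power $P$ \cite{Smith}. It is continuous, concave, nondecreasing, constant for $P\ge A^2$, and at most $P/2$. It is attained by a symmetric input distribution.

Let $W_x$ be the $\mathcal N(x,1)$ density and let $\overline W(y)=\max_{|x|\le A}W_x(y)$, which is integrable. Throughout, $s=1/(1+\rho)$. For a distribution $Q$ on $[-A,A]$, define
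\[
G_Q(y)=\Big(\int W_x(y)^s\,Q(dx)\Big)^{1/s},\qquad
E_0(\rho,Q)=-\ln\int G_Q\,dy,\qquad E_0(\rho)=\max_Q E_0(\rho,Q).
\]
No power constraint enters $E_0$. Each $E_0(\cdot,Q)$ is concave, vanishes at $0$ with slope equal to the mutual information, and is strictly increasing unless $Q$ is a point mass \cite{Gal}. Hence $E_0(\rho)/\rho$ is nonincreasing and tends to $C(A^2)$ as $\rho\to0$, and $E_0$ is continuous and strictly increasing.

For the two extreme inputs define
\[
h(\theta)=-\ln\int W_{-A}^{\theta}W_A^{1-\theta}\,dy=2A^2\theta(1-\theta),\qquad h_*=h(1/3)=\frac{4A^2}{9}.
\]
With $Q$ uniform on $\pm A$, $E_0(\rho,Q)\to A^2/2$ as $\rho\to\infty$. So there is a unique $\rho_*$ with $E_0(\rho_*)=h_*$. For $0\le\rho\le\rho_*$, let $\theta_\rho\in[0,1/3]$ solve $h(\theta_\rho)=E_0(\rho)$.

The power needed to confirm a tentative decision with exponent $h(\theta)$ will turn out to be
\begin{equation}\label{Pi}
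\Pi(\theta)=A^2\int_0^1\big(2\sqrt{\vartheta_\theta(u)}-1\big)_+^2\,du,\qquad
\vartheta_\theta(u)=\min\Big\{\theta,\ \Big(1-\sqrt{\tfrac{\theta(1-\theta)}{u}}\Big)_+\Big\}.
\end{equation}
This is zero for $\theta\le1/4$. For $1/4<\theta\le1/3$ the integrand vanishes on $u\le1/3$, and $\vartheta_\theta(u)=\theta$ on $u\ge1/2$. Therefore
\begin{equation}\label{Pibound}
\tfrac12A^2(2\sqrt\theta-1)_+^2\ \le\ \Pi(\theta)\ \le\ \tfrac23A^2(2\sqrt\theta-1)_+^2\ <\ A^2/60 .
\end{equation}
If a fraction $1-\nu$ of the block is set aside for confirmation, the rest supports the rate
\[
\phi_\rho(\nu)=\nu\,C\Big(\frac{[S-(1-\nu)\Pi(\theta_\rho)]_+}{\nu}\Big),\qquad 0<\nu\le1 .
\]
This function is continuous, nondecreasing, and concave where positive, and it rises from $0$ to $C(S)$. So $\phi_\rho^{-1}(R)$ is uniquely defined for $0<R<C(S)$. The two exponents that govern the problem are
\[
E_a(R,\rho)=E_0(\rho)-\rho R,\qquad\qquad E_p(R,\rho)=[1-\phi_\rho^{-1}(R)]\,E_0(\rho).
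\]
Unless stated otherwise, maxima over $\rho$ are taken over $[0,\rho_*]$.

\begin{theorem}\label{thmbounds}
For all $A>0$, $S>0$, and $0<R<C(S)$,
\[
\max_\rho\min\{E_a(R,\rho),E_p(R,\rho)\}\ \le\ \underline E(R)\ \le\ \overline E(R)\ \le\
\min\Big\{\max_\rho E_a(R,\rho),\ \max_\rho E_p(R,\rho)\Big\}.
\]
\end{theorem}

\begin{theorem}\label{thmexact}
Let $0<R<C(S)$.
\begin{enumerate}
\item[(a)] Under the amplitude limit alone ($S\ge A^2$),
\begin{equation}\label{formula}
E(R)=\max_{0\le\rho\le\rho_*}[E_0(\rho)-\rho R].
\end{equation}
\item[(b)] For every $A$ and $S$, (\ref{formula}) holds for $\ln3\le R\le C(S)-\frac12$. If $S\ge A^2/60$ and $C(S)\ge\ln3$, it holds for all $R\le C(S)-\frac12$.
\item[(c)] If $R\le\frac49(1-e^{-A^2/9})\,\phi_0^{-1}(R)$, then
\begin{equation}\label{formula2}
E(R)=\max_{0\le\rho\le\rho_*}[1-\phi_\rho^{-1}(R)]\,E_0(\rho).
\end{equation}
In particular, with $\phi(\nu)=\frac\nu2\ln(1+S/\nu)$, if $R<\phi(1)$ and $R<\frac49\phi^{-1}(R)$, then
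\begin{equation}\label{limit}
\lim_{A\to\infty}\frac{E(R)}{A^2}=\frac38\,[1-\phi^{-1}(R)].
\end{equation}
\end{enumerate}
\end{theorem}

The condition in (c) holds on an interval of rates ending at capacity whenever $C(S)<\frac49(1-e^{-A^2/9})$.

\section{A property of Gaussian noise}\label{secgauss}
Suppose that each message is weighted by the $s$th power of its likelihood. If all weights are small, the transmitter can spread the messages over $[-A,A]$ in the proportions that attain $E_0(\rho)$. Trouble begins when one message holds a fraction $b$ of the weight, since a message can use only one input. If $\theta_\rho\le b\le1-\theta_\rho$, that message can send $-A$ while all others send $A$, which gives the exponent $h(b)\ge E_0(\rho)$. The first lemma covers the remaining range $b<\theta_\rho$.

We begin with some notation. Fix $\rho>0$. The functional $\int G_Q\,dy$ is convex in $Q$, weakly continuous, and invariant under reflection, so it has a symmetric minimizer $Q^*$. Put $f=\int W_x^s\,Q^*(dx)$ and $c=e^{-E_0(\rho)}=\int f^{1+\rho}dy$. Perturbing $Q^*$ toward a point mass gives
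\begin{equation}\label{kkt}
\int W_x^sf^\rho\,dy\ \ge\ c\qquad\mbox{for }|x|\le A,
\end{equation}
with equality on the support of $Q^*$. Also $(\ln f)'=s(\hat x-y)$, where $\hat x(y)=\int xW_x(y)^sQ^*(dx)/f(y)$ lies in $[-A,A]$. Finally, a power mean is at least the geometric mean, so every $Q$ satisfies
\begin{equation}\label{geo}
\int G_Q\,dy\ \ge\ e^{-\mathrm{Var}(Q)/2}.
\end{equation}

\begin{lemma}\label{lematom}
Let $0<\rho\le\rho_*$. For each $b\in[0,\theta_\rho]$ there is a $Q$ on $[-A,A]$ with
\begin{equation}\label{atom}
\int W_{-A}^{\,b}\,G_Q^{1-b}\,dy\ \le\ e^{-E_0(\rho)} .
\end{equation}
Moreover, if $\theta_\rho>1/4$, then $E_0(\rho)\le\rho\ln3$.
\end{lemma}

\begin{IEEEproof}
Write $\theta=\theta_\rho$.

\emph{Case $\theta\le1/4$.} Let $Q(dx)$ be proportional to $e^{sbAx}Q^*(dx)$. The normalizing constant is at least $1$, because $Q^*$ has mean zero. Since $W_x(y)e^{ux}=W_x(y+u)e^{uy+u^2/2}$, we get $G_Q(y)\le G_{Q^*}(y+bA)\,e^{bAy+b^2A^2/2}$. Completing the square,
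\[
W_{-A}(y)^b\,G_Q(y)^{1-b}\ \le\ e^{-b(1-b)A^2/2}\,W_0(y+bA)^b\,G_{Q^*}(y+bA)^{1-b}.
\]
By H\"older's inequality, the left side of (\ref{atom}) is at most $\exp\{-(1-b)[E_0(\rho)+bA^2/2]\}$. This is enough, because $(1-b)A^2/2\ge(1-\theta)A^2/2\ge h(\theta)=E_0(\rho)$.

\emph{Case $\theta>1/4$.} We show that $Q^*$ is supported on $\{-A,0,A\}$. The measure $Q^*$ dominates one half of a distribution on $[0,A]$, and that distribution has variance at most $A^2/4$. Thus (\ref{geo}) gives
\[
3A^2/8\ <\ E_0(\rho)\ \le\ A^2/8+(\ln2)/s,
\]
so that $sA^2<4\ln2<3$.

The function $g=W_0^sf^\rho$ is even, and $(\ln g)'=-y+(1-s)\hat x$. Let $m_j=\int y^{2j}g\,dy$. Integrating $y^{2j+1}g'$ by parts and using $|y\hat x|\le(y^2+A^2)/2$,
\[
m_{j+1}\ \le\ (2j+1)m_j+\tfrac{1-s}{2}\,(m_{j+1}+A^2m_j).
\]
For $j\ge1$ we have $sA^2<2j+1$, and the last inequality then yields $s\,m_{j+1}<(2j+1)m_j$. Hence the numbers $r_j=s^jm_j/(2j-1)!!$ decrease strictly for $j\ge1$. Now
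\[
e^{sx^2/2}\Big(\int W_x^sf^\rho dy-c\Big)=\int\cosh(sxy)\,g\,dy-c\,e^{sx^2/2}
=\sum_{j\ge0}(r_j-c)\frac{(sx^2/2)^j}{j!},
\]
and $r_0\ge c$ by (\ref{kkt}). If no coefficient is negative, the series is positive for $x\neq0$. Otherwise let $k$ be the first index with $r_k<c$. The series divided by $x^{2k}$ then decreases strictly for $x>0$ and is nonnegative at $x=A$. In both cases (\ref{kkt}) is strict for $0<|x|<A$, which proves the claim about the support.

Since $Q^*$ has at most three points, $E_0(\rho)\le\rho\ln3$. Let $p$ be its mass at $-A$. By (\ref{geo}), $pA^2\ge E_0(\rho)=2A^2\theta(1-\theta)$, so $p\ge\theta\ge b$. We can therefore write $Q^*=b\,\delta_{-A}+(1-b)Q$. The inequality of arithmetic and geometric means gives $W_{-A}^bG_Q^{1-b}\le G_{Q^*}$, and (\ref{atom}) follows.
\end{IEEEproof}

The next lemma accounts for the half nat in Theorem \ref{thmexact}.

\begin{lemma}\label{lemhalf}
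Let $I$ be the derivative of $E_0(\cdot,Q^*)$ at $\rho$. Then $E_0(\rho)\le\rho(I+\frac12)$.
\end{lemma}

\begin{IEEEproof}
For $x$ in the support of $Q^*$, the function $V_x=W_x^sf^\rho/c$ is a density. Let $X\sim Q^*$ and $Y\sim V_X$. Then $\E[X|Y]=\hat x(Y)$, and differentiation gives $I=\E\ln[W_X(Y)^s/f(Y)]$. It follows that $E_0(\rho)-\rho I=\E\ln[V_X(Y)/W_X(Y)]$. The derivative of $\ln(V_x/W_x)$ is $(1-s)(\hat x-x)$. The Gaussian logarithmic Sobolev inequality \cite{Gross} states that $\int V\ln(V/W_x)\le\frac12\int V[(\ln (V/W_x))']^2$ for a density $V$. Hence
\[
E_0(\rho)-\rho I\ \le\ \tfrac12(1-s)^2\,\E(X-\hat x)^2 .
\]
Since $-(\ln V_x)'=s(y-x)+(1-s)(y-\hat x)$, integration by parts against $y-x$ gives
\[
1=s\,\E(Y-X)^2+(1-s)\,\E(Y-\hat x)^2\ \ge\ s\,\E(X-\hat x)^2 .
\]
Thus $E_0(\rho)-\rho I\le(1-s)^2/(2s)\le\rho/2$.
\end{IEEEproof}

\section{A scheme for an arbitrary prior}\label{secscheme}
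In this section only the amplitude is constrained. The messages have nonnegative weights $p_m$, and the \emph{weighted error} of a code is $\sum_mp_m\Pr(\mbox{error}\mid m)$. Write $\|p\|_s=(\sum_mp_m^s)^{1/s}$.

Dividing the messages among the inputs according to tilted likelihoods goes back to Zigangirov \cite{Zig} and D'yachkov \cite{Dya}; see also \cite{NZ2}. We divide only a \emph{pool} of light messages in this way. A message that becomes too heavy leaves the pool for good and is tracked singly. One potential function then decides whether to spread the pool or to test some of the single messages against all the rest.

\begin{lemma}\label{lemcode}
Fix $0<\rho\le\rho_*$ and $0\le\vartheta\le\theta_\rho$. Suppose that $p_1\le U$ and $\|(p_m)_{m\ne1}\|_s\le N$, where $0<N\le U$. For each $t\le n$ there is a feedback code of length $t$ with inputs in $[-A,A]$ and weighted error at most
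\begin{equation}\label{codebound}
U^{\vartheta}N^{1-\vartheta}\exp[-t\,h(\vartheta)+o(n)].
\end{equation}
The term $o(n)$ depends only on $n$, $A$, and $\vartheta$.
\end{lemma}

\begin{IEEEproof}
If $\vartheta=0$, decode to message $1$. Otherwise lower $\rho$ until $\theta_\rho=\vartheta$, which can only decrease the norm. Put $\lambda=\epsilon=n^{-1/2}$ and $\omega=n^{-2}$.

\emph{The potential.} After each channel use, multiply each $p_m$ by the likelihood of the new output. Initially message $1$ is single and the others form the pool. The number $N$ will be updated so that it always bounds the $s$-norm of the pool. For a single message $\ell$, called the leader, and for $\Gamma\ge0$, consider
\begin{equation}\label{pot}
\omega\big(p_\ell e^{-(1-\vartheta)\Gamma}\big)^\lambda
+\sum_{m\ne\ell,\ m\ \mathrm{single}}\omega\big(p_me^{\vartheta\Gamma}\big)^\lambda
+\big(Ne^{\vartheta\Gamma}\big)^\lambda .
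\end{equation}
Let $\Xi^\lambda$ be the minimum of (\ref{pot}) over $\ell$ and $\Gamma$. The leader can be taken to be the heaviest single message. Choosing $\Gamma=\ln(U/N)$ shows that initially $\Xi\le2^{\sqrt n}U^\vartheta N^{1-\vartheta}$.

\emph{The encoder.} Before each use, every pool message with $p_m^s>\epsilon N^s$ becomes single, and $N$ is left unchanged. There are at most $1/\epsilon$ such messages and each has $p_m\le N$. So $\Xi$ grows by a factor of at most $(1+\omega/\epsilon)^{1/\lambda}\le e^{1/n}$.

Next minimize (\ref{pot}), and let $\beta_\alpha$ be the share of its $\alpha$th term in the sum. Optimality in $\Gamma$ shows that the leader's share equals $\vartheta$ if $\Gamma>0$. If $\Gamma=0$, that share is at most $\vartheta$, and hence so is the share of every single message. There are now two cases.
\begin{itemize}
\item Some set of single messages has total share in $[\vartheta,1-\vartheta]$. These messages send $-A$, the other single messages send $A$, and we put $Q=\delta_A$.
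\item There is no such set. Then $\Gamma=0$. Since $2\vartheta\le1-\vartheta$, partial sums of the shares cannot jump over $[\vartheta,1-\vartheta]$, so the single messages have total share $b<\vartheta$. They all send $-A$, and we take $Q$ from Lemma \ref{lematom}.
\end{itemize}
Let $F_\alpha$ be $W_{\pm A}$ for a single message, according to its input, and $G_Q$ for the pool. In both cases
\begin{equation}\label{onestep}
\int\prod_\alpha F_\alpha^{\beta_\alpha}\,dy\ \le\ e^{-h(\vartheta)}.
\end{equation}

To spread the pool, lay out its messages as consecutive subintervals of $[0,1]$ with lengths $(p_m/N)^s\le\epsilon$. Message $m$ sends the quantile $x_m$ of $Q$ at the right end of its interval. For fixed $y$, $W_x(y)^s$ is unimodal in $x$, so its total variation on $[-A,A]$ is at most $2\overline W(y)^s$. Hence
\[
\sum_{m\in\mathrm{pool}}(p_m/N)^s\,W_{x_m}(y)^s\ \le\ G_Q(y)^s+2\epsilon\,\overline W(y)^s .
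\]
On receiving $y$, multiply $N$ by the $1/s$ power of the right side.

\emph{One channel use.} Keep $\ell$ and $\Gamma$ fixed. Then $\Xi$ is multiplied by at most the power mean, of order $\lambda$ with weights $\beta_\alpha$, of the factors applied to the single weights and to $N$. Each factor is at most $3^{1/s}\overline W$. Each $F_\alpha$ lies between $e^{-L}\overline W$ and $\overline W$, where $L=2A|y|+A^2$. By Hoeffding's lemma, the power mean exceeds $\prod F_\alpha^{\beta_\alpha}$ by at most
\[
\overline W\,\min\big\{3^{1/s},\ (1+2\epsilon e^{L})^{1/s}e^{\lambda L^2/8}-1\big\}.
\]
The integral $\eta_n$ of this expression does not depend on the state, and it tends to $0$ by dominated convergence. By (\ref{onestep}), the integral of the final $\Xi$ over $y_1^t$ is at most $e\,(e^{-h(\vartheta)}+\eta_n)^t$ times the initial $\Xi$.

\emph{The decoder.} Decode to the final leader. The pool has total weight at most $N\le\Xi$. There are at most $n^{3/2}$ other single messages, each of weight at most $\omega^{-1/\lambda}\Xi=n^{2\sqrt n}\,\Xi$. Integrating their total weight gives (\ref{codebound}).
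\end{IEEEproof}

For $M$ equiprobable messages we can take $U=N=M^\rho$ and $\vartheta=\theta_\rho$. Thus $E_a(R,\rho)$ is achievable when there is no power constraint.

\section{A two-phase strategy}\label{sectwo}
We now impose the power constraint and prove the first inequality of Theorem \ref{thmbounds}. As in \cite{GN}, events of vanishing probability use a negligible amount of expected energy. So we run an economical scheme for as long as Lemma \ref{lemcode} could still rescue the transmission, and call on that lemma only when this is about to fail. The economical scheme has a message phase and a confirmation phase, in the manner of \cite{SB} and \cite{YI}.

Fix $0<\rho\le\rho_*$ and put $\theta=\theta_\rho$. Let $\nu<1$ exceed both $\phi_\rho^{-1}(R)$ and $\rho R/E_0(\rho)$. If there is no such $\nu$, then $E_a(R,\rho)\le0$ and there is nothing to prove. It suffices to achieve the exponent
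\begin{equation}\label{target}
E=(1-\nu)E_0(\rho).
\end{equation}
Choose $P$ with $\nu C(P)>R$ and $\nu P+(1-\nu)\Pi(\theta)<S$.

Let $nT$ denote the number of channel uses that remain. In the second phase, the lead in log likelihood that the tentative message needs is $n\Delta(T)$, where
\begin{equation}\label{Delta}
\Delta(T)=\min_{0\le\vartheta\le\theta}\Big[\frac{E}{1-\vartheta}-2A^2\vartheta T\Big],\qquad 0\le T\le1-\nu .
\end{equation}
The minimizer is $\vartheta(T)=\vartheta_\theta(T/(1-\nu))$, with $\vartheta_\theta$ as in (\ref{Pi}). Consequently
\begin{equation}\label{Deltaprop}
\Delta(0)=E,\qquad\Delta(T)=\int_T^{1-\nu}2A^2\vartheta(u)\,du,\qquad
[1-\vartheta(T)]\Delta(T)+T\,h(\vartheta(T))=E .
\end{equation}
For $T>1-\nu$, put $\Delta(T)=E-TE_0(\rho)$.

\subsection{The scheme}
Divide each phase into $K$ equal blocks, ignoring integer effects. Regard the message as $K$ pieces, each with $\lceil e^{nR/K}\rceil$ values.

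The first phase has length $\nu n$. In its $k$th block, the messages whose first $k-1$ pieces agree with the receiver's tentative decisions send their $k$th piece with a fixed block code. All other messages send $A$ at every use. The receiver then makes a tentative maximum likelihood decision on the $k$th piece.

To choose the block code, draw its letters independently from a symmetric distribution that attains $C(P)$. The second moment $P'$ of this distribution satisfies $2C(P)\le P'\le P$. By the coding theorem and the law of large numbers, there is a code for which the following hold with probability tending to $1$:
\begin{itemize}
\item the decision is correct;
\item the energy per use is at most $P+o(1)$;
\item the log likelihood ratio of the transmitted word to $(A,\ldots,A)$ is $(A^2+P')/2+o(1)$ per use.
\end{itemize}
Since $\nu A^2/2\ge\nu E_0(\rho)>\rho R$ and $\nu P'/2>R$, this log likelihood ratio exceeds $n(1+\rho)R/K$ over a block.

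In the second phase, the tentative message sends $-A(2\sqrt{\vartheta(T)}-1)_+$ and all other messages send $A$.

Put $\gamma=(2+\rho)R/K$. At each block boundary, including the last, both terminals test whether
\begin{equation}\label{test}
\|p\|_s\ \le\ \exp\{n[\gamma-\Delta(T)]\}.
\end{equation}
Here $p$ is the posterior distribution, with the tentative message omitted when $T\le1-\nu$. For large $n$ the test holds at $T=1$. If it always holds, the tentative message is decoded. At the first failure, the terminals discard the block just received. They spend the remaining time on the code of Lemma \ref{lemcode}, using as weights the posterior at the previous boundary.

\subsection{Error probability and energy}
Consider a boundary where (\ref{test}) holds, and the rescue code that would start one block later. Its length is at least $nT-n/K$. If $T>1-\nu$, apply Lemma \ref{lemcode} with $\vartheta=\theta$ and $U=N=e^{n[\gamma-\Delta(T)]}$. Otherwise apply it with the tentative message as message $1$, with $\vartheta=\vartheta(T)$, $U=e^{n\gamma}$, and $N=e^{n[\gamma-\Delta(T)]}$, and use (\ref{Deltaprop}). In both cases the weighted error is at most
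\[
\exp\{-n[E-\gamma-h_*/K]+o(n)\}.
\]
The rescue code does not depend on the discarded block. So this also bounds the conditional probability that the next test fails and the rescue then errs. If no test fails, the final posterior error probability is at most $e^{-n(E-\gamma)}$. Summing over the $2K+1$ cases gives the exponent $E-\gamma-h_*/K$, which tends to $E$ as $K\to\infty$.

It remains to show that the rescue is rarely used. Run the scheme without the tests, and suppose that the three properties above hold in every block of the first phase. After block $k$, at least $e^{nR(1-k/K)}$ messages agree with the decisions, and each is as likely as the true message. At most $e^{nR[1-(j-1)/K]+o(n)}$ messages first disagree in block $j\le k$. At the end of block $j$ each of these is no more likely than the true message, and in each later block it loses a further factor $e^{n(1+\rho)R/K}$. Combining these $k+1$ groups,
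\[
\frac1n\ln\|p\|_s\ \le\ (1+\rho)R\Big(1-\frac{k-1}{K}\Big)-R\Big(1-\frac kK\Big)+o(1)
=\rho R\Big(1-\frac kK\Big)+\frac{(1+\rho)R}{K}+o(1).
\]
Since $\rho R(1-k/K)\le\nu E_0(\rho)(1-k/K)=-\Delta(T)$, the test is passed.

In the second phase, all wrong messages lose the same log likelihood relative to the true one. The loss has mean at least $2A^2\vartheta(T)$ per use and total variance $O(n)$. By (\ref{Deltaprop}), the remaining tests are passed with probability tending to $1$.

Thus, with probability tending to $1$, the energy is at most $n[\nu P+(1-\nu)\Pi(\theta)+o(1)]$. It never exceeds $nA^2$, so (\ref{constr}) holds for large $n$. This proves the first inequality of Theorem \ref{thmbounds}.

\section{A lower bound to error probability}\label{seclower}
We first treat three messages, and then use the result in two ways. The first gives the bound $\max_\rho E_a$ and needs only the amplitude limit. The second gives the bound $\max_\rho E_p$.

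\subsection{A lower bound for three messages}
At each use, two of any three messages must have inputs of the same sign. Berlekamp \cite{Ber} used the corresponding fact for the binary symmetric channel, and it is the reason why $\theta$ stops at $1/3$. For $D\ge0$ define
\[
V(t,D)=\max_{0\le\vartheta\le1/3}\,[(1-\vartheta)D+t\,h(\vartheta)].
\]

\begin{lemma}\label{lemthree}
Consider a feedback code of length $t$ with inputs in $[-A,A]$. Suppose that three disjoint groups of messages have weights at least $p$, $pe^{-D}$, and $pe^{-D}$. Their contribution to the weighted error is at least
\[
\tfrac p4\exp[-V(t,D)-2A^2-4A\sqrt t\,].
\]
\end{lemma}

\begin{IEEEproof}
By averaging over one representative from each group, we may assume that each group is one message. Give the messages the budgets $B_1=V(t,D)$ and $B_2=B_3=V(t,D)-D$. These are nonnegative and satisfy
\begin{equation}\label{budget}
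\vartheta B_1+(1-\vartheta)B_2\ \ge\ t\,h(\vartheta)\qquad\mbox{for }0\le\vartheta\le1/3 .
\end{equation}
At each use we see the three inputs $x_1,x_2,x_3$, choose a point $\xi\in[-A,A]$, and deduct $(\xi-x_k)^2/2$ from the $k$th budget. We claim that two budgets can be kept at or above $-2A^2$, whatever the inputs are.

Suppose that $r$ uses remain, and two messages have budgets at least $B,B'\ge0$ with
\begin{equation}\label{pair}
\sqrt B+\sqrt{B'}\ \ge\ A\sqrt{2r}.
\end{equation}
From then on let $\xi$ divide the segment between their inputs in the ratio $\sqrt B:\sqrt{B'}$. They pay at most $B/r$ and $B'/r$ per use, so these budgets suffice.

If $B_1\ge4B_2$, then (\ref{pair}) holds at the start. To see this, put $\vartheta=\sqrt{B_2}/(\sqrt{B_1}+\sqrt{B_2})$ in (\ref{budget}), or let $\vartheta\to0$ if $B_2=0$.

Otherwise, let $\xi$ be the mean of the three inputs for as long as the largest budget is less than four times the second largest. The total deduction is at most $4A^2/3$ per use. By (\ref{budget}) with $\vartheta=1/3$, the sum of the budgets stays at least $4A^2r/3$. If this continues to the end, the second largest budget is positive. If not, let $B$ be the largest budget when the condition first fails. No deduction exceeds $2A^2$, so the second largest lies in $[B/4-2A^2,\,B/4]$. Hence $3B/2\ge4A^2r/3$, which is (\ref{pair}) with $B'=B/4$. This proves the claim.

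Now generate each output as $\xi+Z_i$, and let $q$ be the resulting density of $Y_1^t$. Under $q$, the log likelihood ratio of message $k$ to $q$ is minus its total deduction, plus a martingale of variance at most $4A^2t$. By Chebyshev's inequality, all three martingales end within $4A\sqrt t$ of zero with probability at least $1/4$. On that event, two messages have weighted likelihood at least $q\,p\exp[-V(t,D)-2A^2-4A\sqrt t\,]$. At most one of them is decoded.
\end{IEEEproof}

\subsection{Lower bound for arbitrary $M$}
Let $\hat E=\max_\rho E_a(R,\rho)$, so that
\begin{equation}\label{support}
E_0(\rho)\ \le\ \hat E+\rho R\qquad\mbox{for }0\le\rho\le\rho_* .
\end{equation}
We show that $\overline E(R)\le\hat E$. The idea is to follow a shrinking list of likely messages through short subblocks, adjusting $\rho$ according to whether the list is ahead of schedule or behind it. If the list runs out early, Lemma \ref{lemthree} takes over. The use of subblocks comes from Augustin's argument \cite{Nak}, and the final step from the straight line bound \cite{SGB}. A direct proof is needed because the alphabets are continuous and $E_0$ need not be concave.

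Let $J(t,M)$ be the infimum of the error probability for $M$ messages and $t$ uses, under the amplitude limit alone. Put $k=\lceil n^{1/3}\rceil$. Let $g$ be the convex function that vanishes on $(-\infty,-k^2]$ and whose derivative rises linearly from $0$ to $\rho_*$ on $[-k^2,0]$ and stays at $\rho_*$ thereafter. Then $g(x)\ge\max\{0,\rho_*x\}$, and $g'$ has Lipschitz constant $\rho_*/k^2$.

\begin{lemma}\label{lemsp}
There is a constant $a$, depending only on $A$ and $R$, such that for all $n\ge2$, all $M\ge3$, and all multiples $t\le n+k$ of $k$,
\begin{equation}\label{sp}
-\ln J(t,M)\ \le\ t\hat E+g(tR-\ln M)+a\sqrt n+a\,(t/k)\ln n .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Choose a constant $L$ so that $2^{\rho_*}e^{-Lk}(\int\overline W)^k\le\frac12e^{-kh_*}$ for all $k\ge1$.

If $t=0$, then $J\ge2/3$. If $M\le3e^{Lk}$, apply Lemma \ref{lemthree} with $D=0$ to $\lfloor M/3\rfloor$ disjoint triples. This gives $-\ln J\le th_*+O(\sqrt n)$. By (\ref{support}),
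\[
th_*\ \le\ t\hat E+\rho_*tR\ \le\ t\hat E+g(tR-\ln M)+\rho_*\ln M,
\]
and $\ln M=O(k)$. So (\ref{sp}) holds in these two cases.

For $t\ge k$ and $M>3e^{Lk}$ we use induction on $t$. Put $x=tR-\ln M$ and $\rho=g'(x)$. For any code, let $p_1\ge\cdots\ge p_M$ be the likelihoods of the first $k$ outputs, in decreasing order. Each use multiplies $\|p\|_s$ by $G_Q(y)$, for some $Q$ determined by the past outputs. Integrating out the outputs in reverse order,
\begin{equation}\label{moment}
\int\Big(\frac1M\sum_jp_j^s\Big)^{1/s}dy_1^k\ \ge\ e^{-kE_0(\rho)} .
\end{equation}
Let $\max'$ denote the maximum over $Me^{-Lk}<j\le M$. The sum of $1/j$ over this range is at most $1+Lk$, so
\[
\Big(\frac1M\sum_jp_j^s\Big)^{1/s}\le 2^{\rho_*}\Big[e^{-Lk}\prod_{i=1}^k\overline W(y_i)+(1+Lk)^{1+\rho_*}\,{\max}'\,(j/M)^{1+\rho}p_j\Big].
\]
By the choice of $L$, the first term accounts for at most half of the right side of (\ref{moment}). Thus
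\begin{equation}\label{moment2}
\int{\max}'\,(j/M)^{1+\rho}p_j\,dy_1^k\ \ge\ \exp[-kE_0(\rho)-O(\ln n)].
\end{equation}
Given $y_1^k$, the $j$ most likely messages form a code of length $t-k$. So the error probability is at least
\begin{equation}\label{cont}
\int{\max}'\,(j/M)\,p_j\,J(t-k,j)\,dy_1^k .
\end{equation}
In the range of $\max'$ we have $j\ge3$ and $\ln(M/j)\le Lk$. Hence
\[
g\big((t-k)R-\ln j\big)\ \le\ g(x)+\rho\,[\ln(M/j)-kR]+O(1).
\]
Insert the induction hypothesis in (\ref{cont}) and apply (\ref{moment2}). Minus the logarithm of the error probability is then at most
\[
(t-k)\hat E+g(x)+k[E_0(\rho)-\rho R]+a\sqrt n+a\,(t/k-1)\ln n+O(\ln n),
\]
where the last term does not depend on $a$. By (\ref{support}), this gives (\ref{sp}) when $a$ is large enough.
\end{IEEEproof}

Take $t=k\lceil n/k\rceil$ and $M\ge e^{nR}$. Since $J(n,M)\ge J(t,M)$, we get $-\ln P_e(n,R)\le n\hat E+O(n^{2/3}\ln n)$.

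\subsection{The effect of the power constraint}
We now show that $\overline E(R)\le\max_\rho E_p(R,\rho)$. Following the converses for variable-length codes in \cite{Burn}, \cite{NG}, and \cite{BNRT}, we cut the block at a stopping time and partition the messages there. The new point is that a fixed-length code must stay on schedule at every later time, and not only at the end.

Suppose that, along a subsequence of $n$, there are codes satisfying (\ref{constr}) with $M\ge e^{nR}$ messages and error probability at most $e^{-nE}$, where $E>0$. Call an event \emph{typical} if its probability tends to $1$. The conditional error probability given $Y_1^t$ is a nonnegative martingale, so typically
\begin{equation}\label{ville}
\Pr(\mbox{error}\mid Y_1^t)\ \le\ ne^{-nE}\qquad\mbox{for all }t\le n .
\end{equation}
Let $\tau$ be the first time at which the two largest posterior probabilities sum to more than $1-1/n$, and let $\tau=n$ if there is no such time. By (\ref{ville}), such a time typically exists. Pass to a subsequence on which $\E[\tau]/n\to\nu$ and $\frac1n\E\sum_{i\le\tau}X_i^2\to S_1$.

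\emph{Before $\tau$.} At time $i$ the posterior entropy falls, in conditional mean, by at most $C(\E[X_i^2\mid Y_1^{i-1}])$. At time $\tau$ its mean is at most $\ln3+o(1)\ln M$. Summing and using the concavity of $C$, we find that $\nu>0$ and
\begin{equation}\label{before}
R\ \le\ \nu\,C(S_1/\nu).
\end{equation}

\emph{After $\tau$.} At each time $t_0<n$, split the messages into three groups according to their posterior rank modulo $3$. If $t_0<\tau$, each group has posterior probability at least $1/(3n)$.

Consider the density of $Y_{t_0+1}^t$ given $Y_1^{t_0}$. By Jensen's inequality, the logarithm of the ratio of this density under the true message to its value under a given group is at most
\[
\sum_{i=t_0+1}^t\Big[\frac{(A+|X_i|)^2}{2}+(X_i-\bar x_i)Z_i\Big].
\]
Here $\bar x_i$ is the group's input, averaged with the posterior at time $t_0$. The noise terms form a martingale with Gaussian increments of variance at most $4A^2$. So typically their sum is at most $n^{2/3}$, for all groups and all $t_0$ and $t$. Also, the ratio of the overall density to the density under the true message is a martingale of mean $1$. So typically it is at most $n^2$ for all $t_0$ and $t$.

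Because these statements hold for every $t_0$, we may take $t_0=\tau-1$. Typically, at every time $t\ge\tau-1$, each of the three groups then has posterior probability at least
\[
\exp\Big[-\sum_{i=\tau}^t\frac{(A+|X_i|)^2}{2}-2n^{2/3}\Big],
\]
and one of them has at least $1/3$.

Put $T=(n-\tau+1)/n$. Let $\tilde d(u)$ equal $(A+|X_i|)^2/2$ for $n-i<nu\le n-i+1$, and put $D(u)=\int_u^T\tilde d$. Comparing Lemma \ref{lemthree} with (\ref{ville}), we find that typically
\begin{equation}\label{sched}
V(u,D(u))\ \ge\ E-o(1)\qquad\mbox{for all }0\le u\le T .
\end{equation}
At $u=T$ this says that $T\ge E/h_*-o(1)$. Hence $1-\nu\ge E/h_*$, and there is a $\rho\in(0,\rho_*]$ for which (\ref{target}) holds. Put $\theta=\theta_\rho$, define $\Delta$ and $\vartheta(\cdot)$ by (\ref{Delta}), and set $\vartheta(u)=\theta$ for $u>1-\nu$.

Let $u_0=E/[2A^2(1-\theta)^2]$. Since $u_0\le E/(2h_*)$, typically $u_0<T$. For $u\ge u_0$ we have $\vartheta(u)=\theta$. For $u\le u_0$, the minimum in (\ref{Delta}) is unchanged if $\vartheta$ ranges over $[0,1/3]$. So (\ref{sched}) gives
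\begin{equation}\label{above}
D(u)\ \ge\ \Delta(u)-o(1)\qquad\mbox{for }0\le u\le u_0 .
\end{equation}

It remains to turn (\ref{above}) into a bound on energy. The function $\kappa(d)=(\sqrt{2d}-A)_+^2$ is convex and continuously differentiable, and $\kappa(\tilde d)$ is the squared input. Put $d(u)=2A^2\vartheta(u)$ and $\mu(u)=\kappa'(d(u))$. Then $\mu$ is nondecreasing, vanishes near $0$, and is constant beyond $u_0$. By convexity, integration by parts, and (\ref{above}), typically
\begin{align*}
\frac1n\sum_{i\ge\tau}X_i^2
&\ \ge\ \int_0^T[\kappa(d)-\mu d]\,du+\int_0^{u_0}D\,d\mu\\
&\ \ge\ \int_0^T[\kappa(d)-\mu d]\,du+\int_0^{1-\nu}\mu(u)\,d(u)\,du-o(1).
\end{align*}
The right side is bounded, and it is affine in $T$ for $T\ge u_0$. Taking expectations therefore replaces $T$ by $1-\nu$ in the limit. Thus
\[
S-S_1\ \ge\ \int_0^{1-\nu}\kappa(d(u))\,du\ =\ (1-\nu)\,\Pi(\theta).
\]
With (\ref{before}), this gives $R\le\phi_\rho(\nu)$. Hence $E=(1-\nu)E_0(\rho)\le E_p(R,\rho)$, which completes the proof of Theorem \ref{thmbounds}.

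\section{Where the bounds meet}\label{secmeet}
This section derives Theorem \ref{thmexact} from Theorem \ref{thmbounds}.

\subsection{The amplitude-limited range}
Let $\rho$ maximize $E_a(R,\cdot)$. The maximum is positive because $R<C(A^2)$, so $\rho>0$. It suffices to show that $E_p(R,\rho)\ge E_a(R,\rho)$. This holds whenever
\begin{equation}\label{suff}
S\ge\Pi(\theta_\rho)\qquad\mbox{and}\qquad E_0(\rho)/\rho\le C(S).
\end{equation}
Indeed, the first condition gives $\phi_\rho(\nu)\ge\nu C(S)$, and then $\phi_\rho^{-1}(R)\le R/C(S)\le\rho R/E_0(\rho)$. If $S\ge A^2$, both conditions are automatic, and (a) follows.

Now let $R\le C(S)-\frac12$. If $\rho<\rho_*$, then $\rho$ is also an interior maximizer of $\rho'\mapsto E_0(\rho',Q^*)-\rho'R$. So $I=R$ in Lemma \ref{lemhalf}, and $E_0(\rho)/\rho\le R+\frac12\le C(S)$.

If $R\ge\ln3$, then $E_0(\rho)>\rho\ln3$, and Lemma \ref{lematom} forces $\theta_\rho\le1/4$. Thus $\rho<\rho_*$ and $\Pi(\theta_\rho)=0$, so (\ref{suff}) holds.

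If instead $S\ge A^2/60$ and $C(S)\ge\ln3$, the first condition follows from (\ref{Pibound}). The second needs checking only at $\rho=\rho_*$, where it follows from Lemma \ref{lematom}. This proves (b).

\subsection{The power-limited range}
Let $\sigma=A^2/(1+\rho_*)$. Suppose first that $\sigma<1$. Taking $Q$ uniform on $\pm A$ and using $\cosh z\le e^{z^2/2}$ gives
\[
4A^2/9=E_0(\rho_*)\ \ge\ A^2/2+\tfrac12\ln(1-\sigma).
\]
Hence $\sigma\ge1-e^{-A^2/9}$, and this is also true if $\sigma\ge1$. So for all $0<\rho\le\rho_*$,
\[
E_0(\rho)/\rho\ \ge\ E_0(\rho_*)/\rho_*\ \ge\ \tfrac49(1-e^{-A^2/9}).
\]
Under the hypothesis of (c), it follows that $\phi_\rho^{-1}(R)\ge\phi_0^{-1}(R)\ge\rho R/E_0(\rho)$. Thus $E_p\le E_a$ for every $\rho$, which proves (\ref{formula2}).

As $A\to\infty$, $C(P)\to\frac12\ln(1+P)$, so $\phi_0^{-1}(R)\to\phi^{-1}(R)$. The choice $\theta_\rho=1/4$ gives $E_p=\frac38A^2[1-\phi_0^{-1}(R)]$. For any fixed $\eta>0$, the choices $\theta_\rho\le1/4+\eta$ give at most $h(1/4+\eta)[1-\phi_0^{-1}(R)]$. Larger values of $\theta_\rho$ give $E_p=O(1)$, by (\ref{Pibound}) and the inequality $[1-\phi_\rho^{-1}(R)]\Pi(\theta_\rho)\le S$. This proves (\ref{limit}).

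\section{A channel for which the formula fails}
Formula (\ref{formula}) suggests that, for any memoryless channel with feedback and zero-rate exponent $E(0+)$, the reliability function might be
\begin{equation}\label{guess}
\sup_{\rho\ge0}\,\big[\min\{E_0(\rho),E(0+)\}-\rho R\big].
\end{equation}
This expression never exceeds the sphere packing and straight line bounds. The following example shows that it can still be too large, so those bounds are not tight in general.

Let the input and output alphabets be the same set of $q$ letters, of which $N$ are \emph{special}. A special letter is changed into each other letter with probability $\varepsilon^2$. An ordinary letter is changed into each other letter with probability $\varepsilon$. Take $\varepsilon\le1/(2q)$ and put $\Lambda=\ln(1/\varepsilon)$.

Two special letters have Bhattacharyya coefficient at most $3\varepsilon$. The expurgated bound \cite{Gal} therefore gives $E(0+)\ge(1-1/N)(\Lambda-\ln3)$. Next, use the ordinary letters with equal probability and take $1+\rho=\Lambda/\ln(q-N)$. This gives $e^{-E_0(\rho)}\le q\,[2/(q-N)]^{1+\rho}$. So, as $\varepsilon\to0$, (\ref{guess}) is at least
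\begin{equation}\label{guessval}
\Lambda\Big(1-\frac1N-\frac{R+\ln2}{\ln(q-N)}\Big)-O(1).
\end{equation}

\begin{lemma}
For this channel, $\overline E(R)\le\frac23\Lambda+R+\ln2$ whenever $R>\ln(2N)$.
\end{lemma}

\begin{IEEEproof}
We may assume that there are $M=\lceil e^{nR}\rceil$ messages. Given a feedback code, we construct one output sequence while following message $1$ and a set $\mathcal G$. Initially $\mathcal G$ contains all the other messages. There are two kinds of step.
\begin{itemize}
\item At least half of $\mathcal G$ sends ordinary letters. Keep those messages and output the letter of message $1$.
\item Otherwise, a fraction at least $1/(2N)$ of $\mathcal G$ sends one special letter. Keep those messages and output that letter.
\end{itemize}
If the number of steps of the first kind reaches $v=\lceil2n/3\rceil$, fix one member of $\mathcal G$ and output its letters to the end. Its likelihood is at least $2^{-n}\varepsilon^v$, and that of message $1$ is at least $2^{-n}\varepsilon^{2(n-v)}\ge2^{-n}\varepsilon^v$. If the number never reaches $v$, then for large $n$ at least two messages remain in $\mathcal G$, each with likelihood at least $2^{-n}\varepsilon^v$. In both cases the error probability is at least $2^{-n}\varepsilon^v/M$.
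\end{IEEEproof}

Choose $N$ large, then $R>\ln(2N)$, then $q$ large, and finally $\varepsilon$ small. The ratio of the bound in the lemma to (\ref{guessval}) then approaches $2/3$. The obstruction is a single leading message facing a large set of rivals. On the Gaussian channel, Lemma \ref{lematom} rules this obstruction out.

\section{Conclusions}
With an amplitude limit and no other constraint, the Gaussian channel with feedback has the reliability function (\ref{formula}) at every rate. An added constraint on expected power acts only on typical noise, and over a wide range of rates it does not lower the exponent at all. At low power and high rate it leads to the product form (\ref{formula2}). There, for large $A$, the fraction $1-\phi^{-1}(R)$ of the block that sets the exponential order in \cite{GN} multiplies the ordinary exponent $3A^2/8$.

Two ranges are not settled in general: the last half nat below capacity, and rates below $\ln3$. In both, Theorem \ref{thmexact} covers only part of the parameter space. The strategy of Section \ref{sectwo} uses constant power in its first phase and a single value of $\rho$. Allowing both to vary with time is a natural way to try to close the gap.

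\end{document}
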